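\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Regularity from the Carleson $\varepsilon$-function]{A short proof of boundary regularity from power decay of the Carleson $\varepsilon$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casey proved that a Jordan curve whose Carleson $\varepsilon$-function is uniformly $O(r^\alpha)$ is of class $C^{1,\alpha/16}$. Starting from her theorem, Tolsa and Wang reached the optimal class $C^{1,\alpha}$. We give a short, self-contained proof that yields the optimal class directly. Its two ingredients are a connectedness argument with equilateral triangles and a look at the point of a subarc farthest from its chord.
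\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the smoothness of a Jordan curve that nearly bisects every small circle centered on it. The error in this bisection is recorded by the following function, which arose in the study of harmonic measure \cite{Bi87,BCGJ89}.

\begin{definition}[Carleson $\varepsilon$-function]
Given a Jordan domain $\Omega^+\subset\mathbb{R}^2$, put $\Gamma=\partial\Omega^+$ and $\Omega^-=\mathbb{R}^2\setminus\overline{\Omega^+}$. For $x\in\Gamma$ and $r>0$, write $I^\pm(x,r)$ for a longest open arc of $\partial B(x,r)\cap\Omega^\pm$, and set
\[
\varepsilon(x,r)=\frac1r\max\left\{|\pi r-\mathcal{H}^1(I^+(x,r))|,\ |\pi r-\mathcal{H}^1(I^-(x,r))|\right\}.
\]
\end{definition}

Carleson's $\varepsilon^2$-conjecture asserts that, up to a set of length zero, $\Gamma$ has a tangent exactly where $\int_0^1\varepsilon(x,r)^2\,dr/r$ is finite. Its proof was completed by Jaye, Tolsa, and Villa \cite{JTV21}, and a version in higher dimensions is given in \cite{FTV23}.

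In \cite{Ca24}, Casey showed that a uniform bound $\varepsilon(x,r)\le C_0r^\alpha$, with $0<\alpha<1$, makes $\Gamma$ a $C^{1,\alpha/16}$-manifold. She builds a dyadic family of boundary points near each chord, uses it to prove Reifenberg flatness and decay of Jones' $\beta$-numbers, and then applies a parametrization theorem of David, Kenig, and Toro \cite[Proposition 9.1]{DKT01}. Tolsa and Wang \cite{TW26} obtained the exponent $\alpha$ for Ahlfors regular boundaries in every dimension, and for planar Lipschitz graphs their argument also covers $\alpha=1$. For a general Jordan curve, they take the initial regularity they need from Casey's theorem. Casey, Engelstein, and Toro \cite{CET26} proved a spectral analogue in $\mathbb{R}^n$. Their comparison of different scales requires $n\ge3$, and for the plane they refer to \cite{Ca24}.

We prove Casey's theorem, with the exponent of Tolsa and Wang, without using any of these results.

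\begin{theorem}\label{thm:main}
Let $\Omega^+\subset\mathbb{R}^2$ be a Jordan domain with boundary $\Gamma$, and let $0<\alpha\le1$ and $C_0,r_0>0$. If
\begin{equation}\label{eq:hyp}
\varepsilon(x,r)\le C_0r^\alpha\qquad\text{for all}\qquad x\in\Gamma,\quad 0<r\le r_0,
\end{equation}
then $\Gamma$ is a one-dimensional $C^{1,\alpha}$-submanifold of $\mathbb{R}^2$.
\end{theorem}

The exponent is optimal, since every $C^{1,\alpha}$ Jordan curve satisfies a bound of the form \eqref{eq:hyp}; see \cite[Section 1]{TW26}.

The difficulty, illustrated by the spiral in \cite{Ca24}, is that \eqref{eq:hyp} does not directly relate circles of different radii. We overcome it by working with subarcs of $\Gamma$ in place of the sets $\Gamma\cap B(x,r)$, so that we can use the order of points along the curve. Assume from now on the hypotheses of Theorem \ref{thm:main}, and fix $\rho\in(0,r_0]$ with
\[
C_0\rho^\alpha\le\tfrac14.
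\]
A \emph{short subarc} is a set $J\subset\Gamma$ homeomorphic to $[0,1]$ with $\diam J\le\rho$. We write $L_J$ for the line through its endpoints, and $\measuredangle(L,L')\in[0,\pi/2]$ for the angle between two lines. The theorem rests on two lemmas, the second of which is a routine consequence of the first.

\begin{lemma}\label{lem:chord}
If $J$ is a short subarc with endpoints $a,b$ and diameter $d$, then
\[
\max_{z\in J}\,\dist(z,[a,b])\le C_0d^{1+\alpha}\qquad\text{and}\qquad |a-b|\ge d/2,
\]
where $[a,b]$ is the line segment from $a$ to $b$.
\end{lemma}

\begin{lemma}\label{lem:angle}
If $J'\subset J$ are short subarcs, then
\[
\measuredangle(L_{J'},L_J)\le C_1(\diam J)^\alpha,\qquad\text{where}\quad C_1=\frac{4\pi C_0}{1-2^{-\alpha}}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each point of $\Gamma$ has a neighborhood in $\Gamma$ that is a short subarc $J$ with $C_1(\diam J)^\alpha\le\pi/4$. Rotate so that $L_J$ is horizontal. By Lemma \ref{lem:angle}, the line through any two points of $J$ has slope in $[-1,1]$. Hence $J$ is the graph of a $1$-Lipschitz function $f$, whose domain is an interval because $J$ is connected.

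For $s<t$ in this interval, put $Q(s,t)=(f(t)-f(s))/(t-s)$. The graph over $[s,t]$ has diameter at most $\sqrt2\,(t-s)$, and $\tan$ is $2$-Lipschitz on $[-\pi/4,\pi/4]$. So Lemma \ref{lem:angle} gives
\begin{equation}\label{eq:slopes}
|Q(s',t')-Q(s,t)|\le 3C_1(t-s)^\alpha\qquad\text{whenever}\quad s\le s'<t'\le t.
\end{equation}
In particular, at an interior point $s$, all difference quotients with increment of size at most $\delta$ lie within $3C_1(2\delta)^\alpha$ of $Q(s-\delta,s+\delta)$. Thus $f'(s)$ exists by the Cauchy criterion. Shrinking $[s',t']$ in \eqref{eq:slopes} to $s$, and then to $t$, we get $|f'(s)-f'(t)|\le6C_1(t-s)^\alpha$ for interior points $s<t$.
\end{proof}

Section \ref{sec:prelim} records what \eqref{eq:hyp} says about a single circle. Section \ref{sec:chord} contains the key step, which is that $\Gamma$ cannot double back (Lemma \ref{lem:hairpin}), and deduces Lemma \ref{lem:chord}. Lemma \ref{lem:angle} is proved in Section \ref{sec:angle}. Earlier sources for the individual ideas are given where the ideas are used.

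\section{Preliminaries}\label{sec:prelim}

We identify $\mathbb{R}^2$ with $\mathbb{C}$ and put $\omega=e^{i\pi/3}$, so that $\omega+\overline\omega=1$.

Let $x\in\Gamma$ and $0<r\le\rho$. The open arcs $I^+(x,r)$ and $I^-(x,r)$ are disjoint, and by \eqref{eq:hyp} each subtends an angle of at least $\pi-C_0r^\alpha\ge\pi-\frac14$. The rest of $\partial B(x,r)$ consists of two closed arcs, possibly single points, which we call the \emph{gaps}. Each gap subtends an angle of at most $\frac12$, and every point of $\Gamma\cap\partial B(x,r)$ lies in a gap.

The next lemma is a variant of Casey's Trapped Boundary Lemma \cite[Lemma 3]{Ca24}. For Lipschitz graphs, the inequality in (i) appears in \cite[Section 3]{TW26}.

\begin{lemma}[Gap Lemma]\label{lem:gap}
Let $x\in\Gamma$ and $0<r\le\rho$, and let $v,w\in\Gamma\cap\partial B(x,r)$, where $v=w$ is allowed.
\begin{enumerate}
\item[(i)] If $v$ and $w$ lie in different gaps, then $|v+w-2x|\le C_0r^{1+\alpha}$.
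\item[(ii)] If $v$ and $w$ lie in the same gap, then one of the points $x+\overline\omega(v-x)$ and $x+\omega(w-x)$ is in $\Omega^+$ and the other is in $\Omega^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each of the two arcs of the circle joining $v$ to $w$ contains one of $I^\pm(x,r)$. So the angle $\theta\in[0,\pi]$ between $v-x$ and $w-x$ is at least $\pi-C_0r^\alpha$, and
\[
|v+w-2x|=2r\sin\frac{\pi-\theta}{2}\le C_0r^{1+\alpha}.
\]

(ii) The gap subtends less than $\pi/3$. It has $I^+(x,r)$ on one side and $I^-(x,r)$ on the other, and both subtend more than $\pi/3$. Hence rotation about $x$ by $\pi/3$ carries the whole gap into one of these arcs, and rotation by $-\pi/3$ carries it into the other.
\end{proof}

\section{Proof of Lemma \ref{lem:chord}}\label{sec:chord}

We first show that a short subarc which reaches the center of a circle from one gap must leave through the other. To do so we follow the apex of an equilateral triangle whose base slides along the subarc. The apexes over a fixed chord are used in \cite[Lemma 4]{Ca24} to find a boundary point near the midpoint. Moving a vertex continuously while tracking the side of the curve on which it lies is a familiar device from the problem of inscribing triangles in Jordan curves; see \cite{Me80,Ni92}.

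\begin{lemma}[No-Hairpin Lemma]\label{lem:hairpin}
Let $v,x,w$ be distinct points that occur in this order along a short subarc $J$. If $|v-x|=|w-x|=r$, then
\[
|v+w-2x|\le C_0r^{1+\alpha}.
\]
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[line width=4pt,violet!35] (12:2) arc (12:176:2);
\draw[line width=4pt,green!40] (184:2) arc (184:348:2);
\draw (0,0) circle (2);
\draw[very thick] (-8:2.5)--(0,0)--(8:2.5);
\draw[very thick,->] (-8:2)--(-8:1.2);
\draw[very thick,->] (0,0)--(8:1.4);
\draw[dashed] (0,0)--(68:2)--(8:2);
\draw[dashed] (0,0)--(-68:2)--(-8:2);
\fill (0,0) circle (2pt) node[left] {$x$};
\fill (-8:2) circle (2pt) node[below right] {$v$};
\fill (8:2) circle (2pt) node[above right] {$w$};
\fill (68:2) circle (2pt) node[above right] {$T(x,w)$};
\fill (-68:2) circle (2pt) node[below right] {$T(v,x)$};
\node at (145:2.9) {$I^+(x,r)$};
\node at (215:2.9) {$I^-(x,r)$};
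\end{tikzpicture}
\caption{A hairpin would put two apexes on opposite sides of $\Gamma$.}
\label{fig:hairpin}
\end{figure}

\begin{proof}
For distinct $p,q\in J$, let
\[
T(p,q)=p+\omega(q-p)=q+\overline\omega(p-q)
\]
be the apex of the equilateral triangle to the left of the segment from $p$ to $q$. Part (ii) of the Gap Lemma, applied with center $p$ and with both points equal to $q$, shows that $T(p,q)\notin\Gamma$.

Let $\gamma\colon[0,1]\to J$ be a homeomorphism that visits $v,x,w$ in this order. The set
\[
\{T(\gamma(s),\gamma(t)):0\le s<t\le1\}
\]
is a continuous image of a convex set, so it is connected. Since it misses $\Gamma$, it lies entirely in $\Omega^+$ or entirely in $\Omega^-$. It contains both
\[
T(v,x)=x+\overline\omega(v-x)\qquad\text{and}\qquad T(x,w)=x+\omega(w-x).
\]
By part (ii) again, $v$ and $w$ cannot lie in the same gap of $\partial B(x,r)$; see Figure \ref{fig:hairpin}. Therefore part (i) applies.
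\end{proof}

A continuous function that vanishes at both ends of an interval is bounded by the supremum of its absolute second differences \cite{Bu52,Wh57}. The classical proof reflects the nearer endpoint across an extremal point. Lemma \ref{lem:hairpin} lets us run that proof on $J$ itself, before $J$ is known to be a graph or even to have finite length.

\begin{proof}[Proof of Lemma \ref{lem:chord}]
The function $h(z)=\dist(z,[a,b])$ is convex and $1$-Lipschitz. Let $M$ be its maximum on $J$. As $h(a)=h(b)=0$, this maximum is attained at some $x\in J\setminus\{a,b\}$. Label the endpoints so that $r:=|a-x|\le|b-x|$. By the intermediate value theorem, the part of $J$ from $x$ to $b$ contains a point $w$ with $|w-x|=r$. Lemma \ref{lem:hairpin}, applied to $a,x,w$, gives
\[
M=h(x)\le h\Big(\frac{a+w}{2}\Big)+\frac{C_0r^{1+\alpha}}2
\le\frac{h(a)+h(w)}2+\frac{C_0d^{1+\alpha}}2
\le\frac M2+\frac{C_0d^{1+\alpha}}2.
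\]
Thus $M\le C_0d^{1+\alpha}\le d/4$. Since $d\le|a-b|+2M$, we also get $|a-b|\ge d/2$.
\end{proof}

\section{Proof of Lemma \ref{lem:angle}}\label{sec:angle}

What remains is the standard summation over dyadic scales; compare \cite[Section 3]{TW26}.

\begin{proof}[Proof of Lemma \ref{lem:angle}]
Put $d=\diam J$, and suppose first that $\diam J'\ge d/2$. By Lemma \ref{lem:chord}, the endpoints of $J'$ are at least $d/4$ apart, and both lie within $C_0d^{1+\alpha}$ of $L_J$. Hence
\begin{equation}\label{eq:onestep}
\measuredangle(L_{J'},L_J)\le\frac\pi2\sin\measuredangle(L_{J'},L_J)\le\frac\pi2\cdot\frac{2C_0d^{1+\alpha}}{d/4}=4\pi C_0d^\alpha.
\end{equation}

In general, let $n\ge0$ be the largest integer with $2^{-n}d\ge\diam J'$. As we shrink $J$ to $J'$ by sliding its endpoints inward, the diameter varies continuously. So there are subarcs
\[
J=J_0\supset J_1\supset\dots\supset J_{n+1}=J',\qquad \diam J_k=2^{-k}d\quad\text{for }0\le k\le n.
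\]
Estimate \eqref{eq:onestep} applies to each consecutive pair, and the triangle inequality for angles gives
\[
\measuredangle(L_{J'},L_J)\le4\pi C_0\sum_{k=0}^n(2^{-k}d)^\alpha\le C_1d^\alpha.\qedhere
\]
\end{proof}

\end{document}
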